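\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\HP}{\mathbb{H}\mathbf{P}}
\newcommand{\CaP}{\mathbb{C}\mathrm{a}\mathbf{P}}

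\begin{document}

\title[Invariant Ricci-flat K\"ahler metrics in rank one]
{Invariant Ricci-flat K\"ahler metrics on complexified rank-one
symmetric spaces: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the classification, due to
Gadea, Gonz\'alez-D\'avila and Mykytyuk, of the $G$-invariant Ricci-flat
K\"ahler metrics on the punctured tangent bundle of a compact rank-one
symmetric space $G/K$, and of those among them which extend to complete
metrics on $T(G/K)\cong G^\bbC/K^\bbC$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s.1}

The tangent bundle of a compact rank-one symmetric space $G/K$ is
diffeomorphic to the complex manifold $G^\bbC/K^\bbC$, and it has long
been a source of explicit Ricci-flat K\"ahler metrics. The first examples
were those of T.~Eguchi and A.\,J.~Hanson~\cite{EH} for $\mathbb{S}^2$
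and of E.~Calabi~\cite{Ca} for $\CP^n$. M.~Stenzel~\cite{St} then
constructed, for every such space, a complete metric with a
$G$-invariant potential. When an invariant potential is assumed, the
problem becomes an ordinary differential equation for one function.
O.~Biquard and T.~Delcroix~\cite[Example~2.4]{BD} obtain this equation
quickly from the general formulas of~\cite{De}, and
T.~Hashimoto~\cite{Ha} derives and solves it in local coordinates for
$\CP^n$. If $G/K$ is not Hermitian, the assumption holds for all invariant
K\"ahler metrics on the whole of $G^\bbC/K^\bbC$, by the work of H.~Azad
and J.-J.~Loeb~\cite{AL}.

P.\,M.~Gadea, J.\,C.~Gonz\'alez-D\'avila and
I.\,V.~Mykytyuk~\cite[Theorem~4.1]{GGM2} assumed neither a potential nor
regularity along the zero section. They found all invariant Ricci-flat
K\"ahler metrics on the complement $T^+(G/K)$ of the zero section, and
decided which of them extend to complete metrics on $T(G/K)$. For $\CP^n$
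their list contains metrics which are not $\partial\bar\partial$-exact.
Their proof, the only one of the full statement known to us, starts from
a structure theorem in arbitrary rank~\cite[Theorem~5.1]{GGM1}. It refers
to~\cite{GGM1} also for the case of $\mathbb{S}^2$, and to~\cite{St} for
the completeness of the exact metrics.

The purpose of this paper is to prove their theorem and its corollary
(Theorem~\ref{th.4.1} and Corollary~\ref{co.4.2} below) without any of
these results. As in~\cite{GGM1}, a closed invariant $2$-form is encoded
by a vector-function $\bfa\colon\bbR^+\to\fg$, which is its moment map
along a curve $\exp(ixX)K^\bbC$. The proof rests on three observations.
\begin{enumerate}
\item[(i)] The form is of type $(1,1)$ exactly when the
$\fk^\bbC$-component of $\Ad_{\exp(-ixX)}\bfa(x)$ is a \emph{constant
central} element of $\fk^\bbC$. This replaces the determination of the
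fixed-point algebra of the principal isotropy group and the solution of
the commutation relations in~\cite{GGM2}.
\item[(ii)] Positivity forces this constant to be real. The argument is
the same for all the spaces, $\mathbb{S}^2$ included.
\item[(iii)] Since $G^\bbC$ is transitive, the K\"ahler form extends
smoothly over the zero section as soon as its moment map does. So no
global expression for the form is needed.
\end{enumerate}
What remains is a Hermitian matrix with diagonal blocks of order at most
two. Its determinant gives the Ricci-flat equation as an equality of two
derivatives, and one entry of its inverse gives completeness.

Several ingredients are borrowed. The vector-functions, and the
expression of Ricci-flatness as the constancy of an invariant
determinant, come from~\cite{GGM1}. The invariant holomorphic volume form
is that of~\cite{St}. The function $v$ of Section~\ref{s.4} is, up to a
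factor $\cosh^2x$, a substitution made in~\cite{GGM2}. Writing an invariant
metric in a holomorphic frame by means of its moment map is a device used
by R.~Bielawski~\cite{Bi} on the group $G^\bbC$. We quote only classical
facts, each stated where it is used.

Section~\ref{s.2} describes the complex structure along the above curve.
In Section~\ref{s.3} we prove (i) and (ii) and determine all invariant
K\"ahler forms on $T^+(G/K)$. Section~\ref{s.4} contains the statement
and the proof of the classification.

\section{The complex structure of $T(G/K)$ along a transversal curve}
\label{s.2}

Let $G/K$ be a rank-one Riemannian symmetric space of dimension $N$, with
$G$ compact, connected and semisimple and $K$ connected. Let
$\fg=\fm\oplus\fk$ be the Cartan decomposition, orthogonal for an
$\Ad(G)$-invariant scalar product $\langle\cdot,\cdot\rangle$, which we
extend complex-bilinearly to $\fg^\bbC$. The components of
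$\xi\in\fg^\bbC$ in $\fm^\bbC$ and $\fk^\bbC$ are written $\xi_\fm$ and
$\xi_\fk$, and $\fz(\fk)$ is the center of $\fk$.

We use the following standard facts (see~\cite{He}). The group $\Ad(K)$
is transitive on the unit sphere of $\fm$, and the centralizer in $\fm$ of
a unit vector $X\in\fm$ is $\bbR X$. Put $A=\ad_X$. For a suitable scaling
of the scalar product there is an orthogonal decomposition
\[
\fm=\bbR X\oplus\fm_1\oplus\fm_{1/2},\qquad
A^2=-\lambda^2\ \text{ on }\fm_\lambda .
\]
The multiplicities $m_\varepsilon=\dim\fm_1$ and
$m_{\varepsilon/2}=\dim\fm_{1/2}$ are as follows, where
$\mathbb{S}^2=\CP^1$.
\[
\begin{array}{llccc}
\hline
G/K & \fk & m_\varepsilon & m_{\varepsilon/2} & \dim\fz(\fk)\\
\hline
\mathbb{S}^n\ (n\geqslant3) & \mathfrak{so}(n) & n-1 & 0 & 0\\
\HP^n\ (n\geqslant1) & \mathfrak{sp}(1)\oplus\mathfrak{sp}(n)
 & 3 & 4n-4 & 0\\
\CaP^2 & \mathfrak{so}(9) & 7 & 8 & 0\\
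\CP^n\ (n\geqslant1) & \bbR\oplus\mathfrak{su}(n) & 1 & 2n-2 & 1\\
\hline
\end{array}
\]
For $w\in\fm$ the operator $\ad_w$ is skew-symmetric and interchanges
$\fm$ and $\fk$. Hence $\cos\ad_w$ is positive-definite and preserves
$\fm$ and $\fk$, while $\sin\ad_w$ interchanges them and has the same
kernel as $\ad_w$.

Let $M=G^\bbC/K^\bbC$, with origin $o$ and complex structure $J$. By
G.\,D.~Mostow's theorem~\cite{Mo1,Mo2}, the map
\[
T(G/K)=G\times_K\fm\to M,\qquad [(g,w)]\mapsto g\exp(iw)\,o,
\]
is a $G$-equivariant diffeomorphism. The canonical complex structure of
$T(G/K)$ is by definition the pull-back of $J$, and we identify the two
manifolds. The function $x=|w|$ is continuous and proper on $M$, and
smooth on $M^+=T^+(G/K)=\{x>0\}$. Let $H$ be the stabilizer of $X$ in
$K$, with Lie algebra $\fh$, and put $p_x=\exp(ixX)\,o$. Then
\[
q\colon G\times\bbR^+\to M^+,\qquad q(g,x)=g\,p_x,
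\]
is a principal bundle for the right action of $H$ on $G$.

For $\xi\in\fg$, let $\xi^*$ be the vector field on $M$ with flow
$\exp(t\xi)$. At $(e,x)$ the differential of $q$ sends
$(\xi,t)\in\fg\oplus\bbR$ to $\xi^*+t\,\partial_x$, where $\partial_x$ is
the velocity of the curve $p_x$. A smooth vector-function
$\bfa\colon\bbR^+\to\fg$ defines the left-invariant $1$-form
\[
\theta^{\bfa}=\langle\bfa(x),g^{-1}\rd g\rangle
\qquad\text{on }G\times\bbR^+ .
\]
Finally, let $L_x\colon\fm^\bbC=T_oM\to T_{p_x}M$ be the complex-linear
isomorphism induced by the action of $\exp(ixX)$.

\begin{lemma}\label{le.2.1}
The following assertions hold at $p_x$ for every $x>0$.
\begin{enumerate}
\item[(a)] $X^*=L_xX$ and $JX^*=\partial_x$. For $\xi\in\fm_\lambda$,
\[
\xi^*=\cosh(\lambda x)\,L_x\xi,\qquad
J\xi^*=\lambda^{-1}\coth(\lambda x)\,(A\xi)^* .
\]
\item[(b)] $\rd x(L_x\nu)=\im\langle\nu,X\rangle$ for $\nu\in\fm^\bbC$,
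and $q^*(\rd x\circ J)=\theta^X$.
\item[(c)] The vectors of $\fg^\bbC\oplus\bbC$ which $q_*$ sends to
vectors of type $(0,1)$ are spanned by $(X,i)$ and the vectors
$(e^{ixA}\zeta,0)$, $\zeta\in\fk^\bbC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\exp(s\xi)\exp(ixX)=\exp(ixX)\exp(s\,e^{-ixA}\xi)$, we have
$q_*(\xi,t)=L_x\nu$, where
\begin{equation}\label{eq.2.1}
\nu=(e^{-ixA}\xi)_\fm+itX=\cos(xA)\xi_\fm-i\sin(xA)\xi_\fk+itX .
\end{equation}
For $\xi\in\fm_\lambda$ this gives $\xi^*=\cosh(\lambda x)L_x\xi$ and
$(A\xi)^*=\lambda\sinh(\lambda x)L_x(i\xi)$, and (a) follows. As $AX=0$,
it also gives $\langle\nu,X\rangle=\langle\xi,X\rangle+it$, whence (b).
A complex tangent vector $V+iV'$ is of type $(0,1)$ exactly when
$V+JV'=0$. So the space in (c) is the kernel of the complex-linear
extension of the map $(\xi,t)\mapsto\nu$, and it is read off from the
first expression in~\eqref{eq.2.1}.
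\end{proof}

\section{Invariant K\"ahler metrics on the punctured tangent bundle.
A normal form}
\label{s.3}

\subsection{Closed invariant forms of type $(1,1)$}
\label{ss.3.1}

By the Maurer--Cartan equation, at the point $(e,x)$ one has
\begin{equation}\label{eq.3.1}
\rd\theta^{\bfa}\bigl((\xi,s),(\eta,t)\bigr)
=s\langle\bfa',\eta\rangle-t\langle\bfa',\xi\rangle
-\langle\bfa,[\xi,\eta]\rangle .
\end{equation}

\begin{lemma}\label{le.3.1}
Each closed left-invariant $2$-form on $G\times\bbR^+$ equals
$\rd\theta^{\bfa}$ for a unique smooth vector-function
$\bfa\colon\bbR^+\to\fg$.
\end{lemma}

\begin{proof}
Write the form as $\rd x\wedge\alpha_x+\beta_x$, where $\alpha_x$ and
$\beta_x$ are left-invariant forms on $G$. It is closed when
$\rd_G\beta_x=0$ and $\partial\beta_x/\partial x=\rd_G\alpha_x$.
Whitehead's lemmas, $H^1(\fg,\bbR)=H^2(\fg,\bbR)=0$ for semisimple $\fg$
(see~\cite{CE}), say that $\rd_G$ maps the left-invariant $1$-forms
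isomorphically onto the closed left-invariant $2$-forms. Thus
$\beta_x=\rd_G\theta^{\bfa(x)}$ for a unique smooth $\bfa$, and then
$\alpha_x=\theta^{\bfa'(x)}$.
\end{proof}

\begin{lemma}\label{le.3.2}
Let $\omega$ be a real $2$-form on $M^+$ with
$q^*\omega=\rd\theta^{\bfa}$. Then $\omega$ is of type $(1,1)$ if and only
if there are constant vectors $z,\tilde z\in\fz(\fk)$ such that
\begin{equation}\label{eq.3.2}
\cos(xA)\,\bfa_\fk(x)=z,\qquad \sin(xA)\,\bfa_\fm(x)=\tilde z
\qquad\text{for all }x>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\bfb(x)=e^{-ixA}\bfa(x)$. The automorphism $e^{ixA}$ of $\fg^\bbC$
preserves $\langle\cdot,\cdot\rangle$, so for $\zeta,\eta\in\fk^\bbC$
formula~\eqref{eq.3.1} yields
\begin{align*}
\rd\theta^{\bfa}\bigl((e^{ixA}\zeta,0),(e^{ixA}\eta,0)\bigr)
&=-\langle\bfb,[\zeta,\eta]\rangle,\\
\rd\theta^{\bfa}\bigl((X,i),(e^{ixA}\eta,0)\bigr)
&=\langle i\bfa'+A\bfa,\,e^{ixA}\eta\rangle=i\langle\bfb',\eta\rangle .
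\end{align*}
A real $2$-form is of type $(1,1)$ exactly when it vanishes on pairs of
$(0,1)$-vectors. By Lemma~\ref{le.2.1}(c), this means that $\bfb_\fk$ is
constant and orthogonal to $[\fk,\fk]$, that is, a constant element of
$\fz(\fk)^\bbC$. It remains to note that
$\bfb_\fk=\cos(xA)\bfa_\fk-i\sin(xA)\bfa_\fm$.
\end{proof}

\subsection{Positivity and the Ricci form}
\label{ss.3.2}

A real $(1,1)$-form $\omega$ determines the symmetric form
$\bfg=\omega(J\cdot,\cdot)$ and the Hermitian form $\bfh=\bfg+i\omega$.
We call $\omega$ K\"ahler if it is closed and $\bfg$, or equivalently
$\bfh$, is positive-definite.

Fix an orthonormal basis $e_1=X,e_2,\dotsc,e_N$ of $\fm$ with
$e_j\in\fm_{\lambda_j}$ for $j\geqslant2$. By Lemma~\ref{le.2.1}(a), the
vectors $e_j^*$ form a complex basis of $T_{p_x}M$. The connected group
$K^\bbC$ acts orthogonally on $\fm^\bbC$, hence with determinant one.
Therefore $M$ carries a $G^\bbC$-invariant holomorphic $N$-form $\Omega$
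with $\Omega_o(e_1,\dotsc,e_N)=1$. To $\omega$ we attach the smooth
function
\begin{equation}\label{eq.3.3}
F=\frac{\det\bigl(\bfh(V_j,V_l)\bigr)}{|\Omega(V_1,\dotsc,V_N)|^2},
\end{equation}
which does not depend on the complex basis $V_1,\dotsc,V_N$ of the tangent
space.

\begin{theorem}\label{th.3.3}
The $G$-invariant K\"ahler forms on $M^+$ correspond bijectively, through
$q^*\omega=\rd\theta^{\bfa}$, to the vector-functions
\begin{equation}\label{eq.3.4}
\bfa(x)=u(x)X+\cos(xA)^{-1}z,\qquad u\in C^\infty(\bbR^+),\quad
z\in\fz(\fk),
\end{equation}
for which the Hermitian matrix
\begin{equation}\label{eq.3.5}
\begin{split}
W(x)={}&\diag\bigl(u',\ \lambda_2u\coth(\lambda_2x),\ \dotsc,\
\lambda_Nu\coth(\lambda_Nx)\bigr)\\
&-i\,\bigl(\langle[\bfa_\fk,e_j],e_l\rangle\bigr)_{j,l}
\end{split}
\end{equation}
is positive-definite for all $x>0$. This is the matrix of $\bfh$ at $p_x$
in the basis $(e_j^*)$. The metric $\bfg$ is Ricci-flat if and only if
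\begin{equation}\label{eq.3.6}
F(x)=\det W(x)\Big/\prod_{j=2}^N\cosh^2(\lambda_jx)
\end{equation}
is constant.
\end{theorem}

\begin{proof}
Let $\omega$ be any real $(1,1)$-form with $q^*\omega=\rd\theta^{\bfa}$.
For $\xi\in\fm_\lambda$ and $\eta\in\fm$, Lemma~\ref{le.2.1}(a)
and~\eqref{eq.3.1} give, at $p_x$,
\begin{equation}\label{eq.3.7}
\bfg(X^*,\eta^*)=\langle\bfa_\fm',\eta\rangle,\qquad
\bfg(\xi^*,\eta^*)
=-\frac{\coth(\lambda x)}{\lambda}\,\langle\bfa_\fm,[A\xi,\eta]\rangle .
\end{equation}
Note also that
\begin{equation}\label{eq.3.8}
\langle X,[A\xi,\eta]\rangle=\langle A^2\xi,\eta\rangle
=-\lambda^2\langle\xi,\eta\rangle .
\end{equation}

Now let $\omega$ be an invariant K\"ahler form. By Lemmas~\ref{le.3.1}
and~\ref{le.3.2} it has a unique vector-function $\bfa$,
and~\eqref{eq.3.2} holds. Put $u=\langle\bfa,X\rangle$ and take a unit
vector $\xi\in\fm_1$. The vector $[A\xi,\xi]\in\fm$ is annihilated by the
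derivation $A$, so it is a multiple of $X$, and it equals $-X$
by~\eqref{eq.3.8}. Hence
\begin{equation}\label{eq.3.9}
\bfg(\xi^*,\xi^*)=u\coth x,
\end{equation}
and so $u>0$. Next fix $x$ and take $\eta=\bfa_\fm(x)$
in~\eqref{eq.3.7}. The second expression there vanishes for all $\xi$, by
the invariance of the scalar product. Therefore
\[
0\leqslant\bfg(\eta^*,\eta^*)=u\,\bfg(X^*,\eta^*)
=u\,\langle\bfa_\fm',\bfa_\fm\rangle .
\]
Thus $|\bfa_\fm|$ is nondecreasing, and in particular bounded as $x\to0$.
Letting $x\to0$ in~\eqref{eq.3.2}, we get $\tilde z=0$. Then $\bfa_\fm$
takes values in $\fm\cap\ker A=\bbR X$, and $\bfa$ has the
form~\eqref{eq.3.4}.

Conversely, let $\bfa$ be given by~\eqref{eq.3.4}. As $K$ is connected,
$\Ad(K)$ fixes $z$. So $\Ad(H)$ fixes $\bfa(x)$, and $\theta^{\bfa}$ is
right $H$-invariant. For $\zeta\in\fh$ we have $[\zeta,\bfa]=0$, and
$\langle\bfa,\zeta\rangle=\langle z,\zeta\rangle$ is constant. Hence
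$(\zeta,0)$ lies in the kernel of~\eqref{eq.3.1}. It follows that
$\rd\theta^{\bfa}=q^*\omega$ for a unique closed invariant form $\omega$,
which is of type $(1,1)$ by Lemma~\ref{le.3.2}. By~\eqref{eq.3.7}
and~\eqref{eq.3.8}, the numbers $\bfg(e_j^*,e_l^*)$ form the diagonal
matrix in~\eqref{eq.3.5}, and
$\omega(e_j^*,e_l^*)=-\langle[\bfa_\fk,e_j],e_l\rangle$
by~\eqref{eq.3.1}. So $W$ is the matrix of $\bfh$, and $\omega$ is
K\"ahler exactly when $W$ is positive-definite.

The function~\eqref{eq.3.3} is $G$-invariant, and its value at $p_x$
is~\eqref{eq.3.6} by Lemma~\ref{le.2.1}(a) and the invariance of
$\Omega$. In holomorphic coordinates the Ricci form is a nonzero constant
multiple of $\partial\bar\partial\log\det\bfh$
\cite[Ch.~IX, \S5]{KN}. Since $\Omega$ is holomorphic, it is therefore a
nonzero constant multiple of $\rd(\rd\log F\circ J)$. By
Lemma~\ref{le.2.1}(b) the latter form has the vector-function
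$(\log F)'X$. By the uniqueness in Lemma~\ref{le.3.1}, it vanishes if and
only if $F'=0$.
\end{proof}

\section{The invariant Ricci-flat K\"ahler metrics and their complete
extensions to $T(G/K)$}
\label{s.4}

We first fix the notation for $\CP^n$, $n\geqslant1$. Here
$\fg=\mathfrak{su}(n+1)$,
$\fk=\mathfrak{s}(\mathfrak{u}(1)\oplus\mathfrak{u}(n))$ and
$\langle B_1,B_2\rangle=-2\tr B_1B_2$. Using the matrix units $E_{jl}$, we
identify $\bbC^n$ isometrically with $\fm$ by
\[
y\mapsto\frac12\sum_{j=1}^n\bigl(y_jE_{1,j+1}-\bar y_jE_{j+1,1}\bigr),
\]
and denote by $I$ the multiplication by $i$ in $\bbC^n$. The bracket with
a matrix $i\diag(t_0,\dotsc,t_n)$ multiplies $y_j$ by $i(t_0-t_j)$. Take
$X=\frac12(E_{12}-E_{21})$. Then $\fm_1=\bbR\,IX$ and
$\fm_{1/2}=\{y_1=0\}$. Put
\begin{align*}
Z&=[IX,X]=\tfrac{i}{2}\diag(-1,1,0,\dotsc,0),\\
Z_1&=\tfrac{i}{n+1}\diag(n-1,n-1,-2,\dotsc,-2),
\end{align*}
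so that $Z_1=0$ if $n=1$. The center $\fz(\fk)$ is spanned by
$Z-\frac12Z_1=\frac{i}{n+1}\diag(-n,1,\dotsc,1)$. Since $A^2Z=-Z$ and
$AZ_1=0$,
\begin{equation}\label{eq.4.1}
\cos(xA)^{-1}\bigl(Z-\tfrac12Z_1\bigr)=\frac{Z}{\cosh x}-\frac12Z_1 .
\end{equation}

The next statement is~\cite[Theorem~4.1]{GGM2}, where the function $u$ is
denoted by $f'$.

\begin{theorem}\label{th.4.1}
Let $G/K$ be a rank-one Riemannian symmetric space of compact type, with
$K$ connected, and let $\omega$ be a $2$-form on $T^+(G/K)$. Then $\omega$
is a $G$-invariant K\"ahler form for the canonical complex structure $J$,
with Ricci-flat metric $\bfg=\omega(J\cdot,\cdot)$, if and only if
$q^*\omega=\rd\theta^{\bfa}$, where $\bfa$ is as follows for some
constants $C>0$ and $C_1\geqslant0$.
\begin{enumerate}
\item[$(1)$] If $G/K$ is $\mathbb{S}^n$ $(n\geqslant3)$, $\HP^n$
$(n\geqslant1)$ or $\CaP^2$, then $\bfa(x)=u(x)X$, where $u>0$ and, with
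$N=m_\varepsilon+m_{\varepsilon/2}+1$,
\begin{equation}\label{eq.4.2}
u(x)^N=C\int_0^x(\sinh2t)^{m_\varepsilon}
(\sinh t)^{m_{\varepsilon/2}}\,\rd t+C_1 .
\end{equation}
\item[$(2)$] If $G/K=\CP^n$ $(n\geqslant1)$, then
\[
\bfa(x)=u(x)X+\frac{c_Z}{\cosh x}[IX,X]-\frac12c_ZZ_1,
\]
where $c_Z\in\bbR$ is arbitrary and
\begin{equation}\label{eq.4.3}
u(x)=\sqrt{(C^n\sinh^{2n}x+C_1)^{1/n}+c_Z^2\tanh^2x}\,.
\end{equation}
\end{enumerate}
The metric $\bfg$ extends to a smooth metric on $T(G/K)$ if and only if
$C_1=0$, that is, $\lim_{x\to0}u(x)=0$. The extension is then unique,
Ricci-flat K\"ahler and complete.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{th.3.3} in each of the two cases.

\medskip
\textbf{(1)} Here $z=0$ and $W$ is diagonal. It is positive-definite
exactly when $u>0$ and $u'>0$, and
\[
F=u'\prod_{j=2}^N\frac{2\lambda_ju}{\sinh(2\lambda_jx)}
=\frac{2^{m_\varepsilon}}{N}\cdot
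\frac{(u^N)'}{(\sinh2x)^{m_\varepsilon}(\sinh x)^{m_{\varepsilon/2}}} .
\]
The positive functions on $\bbR^+$ for which $F$ is a positive constant
are those in~\eqref{eq.4.2}.

\medskip
\textbf{(2)} Here $z=c_Z(Z-\frac12Z_1)$ with $c_Z\in\bbR$, so $\bfa$ has
the stated form by~\eqref{eq.4.1}. The bracket with $\bfa_\fk$ multiplies
$y_1$ by $-ic_Z/\cosh x$, and each of $y_2,\dotsc,y_n$ by
\[
-\frac{ic_Z}{2}\Bigl(1+\frac1{\cosh x}\Bigr)
=-\frac{ic_Z}{2}\coth\frac x2\,\tanh x .
\]
Let $e_1,e_3,\dotsc,e_{2n-1}$ be the standard basis of $\bbC^n$ and
$e_{2j}=Ie_{2j-1}$. Then $W$ is block-diagonal, with the blocks
\begin{equation}\label{eq.4.4}
\begin{pmatrix}
u'&\frac{ic_Z}{\cosh x}\\[3pt]
\frac{-ic_Z}{\cosh x}&u\coth x
\end{pmatrix},
\qquad
\frac12\coth\frac x2
\begin{pmatrix}
u&ic_Z\tanh x\\[3pt]
-ic_Z\tanh x&u
\end{pmatrix},
\end{equation}
the second one occurring $n-1$ times. In terms of
\[
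v=u^2-c_Z^2\tanh^2x,
\]
their determinants are $\frac12v'\coth x$ and $\frac14v\coth^2\frac x2$.
If $v'>0$ on $\bbR^+$, then $v>0$, because $v\geqslant-c_Z^2\tanh^2x$
gives $\lim_{x\to0}v\geqslant0$. So $W$ is positive-definite on $\bbR^+$
exactly when $u>0$ and $v'>0$. Moreover,
\[
F=\frac{v'}{2\sinh x\cosh x}\Bigl(\frac{v}{\sinh^2x}\Bigr)^{n-1}
=\frac{(v^n)'}{(\sinh^{2n}x)'} .
\]
Writing the constant value of $F$ as $C^n$, we see that the Ricci-flat
K\"ahler forms are given by $u>0$ and $v=(C^n\sinh^{2n}x+C_1)^{1/n}$ with
$C>0$, $C_1\geqslant0$. This is~\eqref{eq.4.3}.

\medskip
We turn to the extension over the zero section. In both cases
$u(x)\to C_1^{1/N}$ as $x\to0$. If $\bfg$ extends continuously to $M$,
then~\eqref{eq.3.9} stays bounded as $p_x\to o$, and so $C_1=0$.

Assume from now on that $C_1=0$. In cases (1) and (2), respectively,
\begin{equation}\label{eq.4.5}
\frac{u(x)}{x}=\Bigl(C\int_0^1t^{N-1}s(tx)\,\rd t\Bigr)^{1/N},
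\qquad
\frac{u(x)}{x}=\frac{\sinh x}{x}\sqrt{C+\frac{c_Z^2}{\cosh^2x}},
\end{equation}
where $s(t)=(t^{-1}\sinh2t)^{m_\varepsilon}
(t^{-1}\sinh t)^{m_{\varepsilon/2}}$. Both right-hand sides are even
real-analytic functions on $\bbR$, so $u(|w|)/|w|$ is smooth on $\fm$.
Since $\Ad(K)$ fixes $z$, the formula
\[
\mu\bigl([(g,w)]\bigr)
=\Ad_g\Bigl(\frac{u(|w|)}{|w|}\,w+(\cos\ad_w)^{-1}z\Bigr)
\]
defines a smooth map $\mu\colon M\to\fg$, and
$\mu(q(g,x))=\Ad_g\bfa(x)$.

For $\eta\in\fg$, the right-invariant vector field $\eta^r$ on $G$
preserves $\theta^{\bfa}$, is $q$-related to $\eta^*$, and satisfies
$\theta^{\bfa}(\eta^r)=\langle\mu\circ q,\eta\rangle$. Cartan's formula
gives the first of the following identities on $M^+$, and the
$J$-invariance of $\omega$ gives the second:
\[
\omega(V,\eta^*)=\langle\rd\mu(V),\eta\rangle,\qquad
\omega(V,J\eta^*)=-\langle\rd\mu(JV),\eta\rangle .
\]
For any smooth vector field $V$ on $M$, the right-hand sides are smooth
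on all of $M$. As $G^\bbC$ is transitive, near each point of $M$ a frame
can be chosen among the fields $\eta^*$ and $J\eta^*$. Hence $\omega$
extends smoothly to $M$, and uniquely because $M^+$ is dense. By
continuity the extension is closed, invariant and of type $(1,1)$, the
form $\bfh$ is positive-semidefinite, and the function~\eqref{eq.3.3} is
a positive constant on $M$. So $\bfh$ is positive-definite everywhere, and
the extended metric is Ricci-flat K\"ahler.

\medskip
It remains to prove completeness. Let $V=\sum_jt_je_j^*$, $t_j\in\bbC$, be
a tangent vector at $p_x$, $x>0$. By Lemma~\ref{le.2.1}(a),(b) we have
$\rd x(V)=\im t_1$, so the Cauchy--Schwarz inequality gives
\[
|\rd x(V)|^2\leqslant|t_1|^2\leqslant(W^{-1})_{11}\,\bfg(V,V).
\]
In case (1), $(W^{-1})_{11}=1/u'$. On $\bbR^+$ the function $s$ is
increasing and $s\geqslant1$. By~\eqref{eq.4.5}, $u/x$ is then increasing,
and $u'\geqslant u/x\geqslant(C/N)^{1/N}$. In case (2), $v=C\sinh^2x$,
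and the first block in~\eqref{eq.4.4} gives
\[
(W^{-1})_{11}=\frac{2u}{v'}=\frac{u}{C\sinh x\cosh x}
\leqslant\frac{\sqrt{C+c_Z^2}}{C}.
\]
Thus, by $G$-invariance, $|\rd x|$ is bounded on $M^+$ in both cases.
Since $x$ is continuous on $M$ and vanishes off $M^+$, it is Lipschitz for
the Riemannian distance. It is also proper. Hence closed bounded subsets
of $M$ are compact, and the metric is complete.
\end{proof}

The only spaces left out by the connectedness of $K$ are the real
projective spaces $\RP^n=\mathrm{SO}(n+1)/\mathrm{O}(n)$, $n\geqslant2$.
For them we recover~\cite[Corollary~4.3]{GGM2}.

\begin{corollary}\label{co.4.2}
The $\mathrm{SO}(n+1)$-invariant Ricci-flat K\"ahler metrics on
$T^+\RP^n$, for the canonical complex structure, are induced by the
following metrics of Theorem~\ref{th.4.1} on $T^+\mathbb{S}^n$: all of
them if $n\geqslant3$, and exactly those with $c_Z=0$ if $n=2$. Such a
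metric extends to $T\RP^n$ if and only if $C_1=0$, and the extension is
then unique and complete.
\end{corollary}

\begin{proof}
In $\mathfrak{so}(n+1)$ take $X=E_{12}-E_{21}$ and put
$k=\exp(\pi X)=\diag(-1,-1,1,\dotsc,1)$. The holomorphic double covering
$T\mathbb{S}^n\to T\RP^n$ has the deck transformation
$\gamma K^\bbC\mapsto\gamma kK^\bbC$. It sends $q(g,x)$ to $q(gk,x)$, and
so replaces $\bfa$ by $\Ad_k\bfa=e^{\pi A}\bfa$. The operator $e^{\pi A}$
fixes $X$ and, for $n=2$, sends $Z$ to $-Z$. This proves the first
assertion. The second follows from Theorem~\ref{th.4.1}, since smooth
extendability and completeness pass in both directions through a finite
covering.
\end{proof}

\end{document}
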